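# A Short Proof and a Sharp Correction of the Equilibrium Theorem for Energy-Aware Power Allocation Under QoS Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

This work revisits the game of Bacci, Belmega, Mertikopoulos and Sanguinetti, in which multicarrier users maximize their energy efficiency under minimum-rate constraints. Their main result has two parts: Debreu equilibria are the fixed points of a water-filling operator, and a unique, reachable equilibrium exists whenever an interference coefficient $C_k$ is less than one for each user $k$. We prove the first part in full from the inequality $\ln x\le x-1$. The second part cannot be proved as stated, because it is false for every number of users $K\ge3$. We give a short, self-contained proof of the same conclusions under the condition $\sum_k C_k/(1+C_k)<1$. This condition contains the original one for two users, and we show that it is the best possible criterion in terms of the coefficients $C_k$. A further example shows that assuming feasibility does not rescue the original statement.

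## I. INTRODUCTION

A wireless terminal that maximizes its throughput per Watt may settle for a very low rate, so energy-aware power control is usually paired with a quality of service (QoS) requirement. In a shared band, such requirements make each user's admissible powers depend on those of all the others. The natural solution concept is then the Debreu equilibrium (DE) [2], and even its existence is in question, since the rate targets may be incompatible.

The single-link problem was solved in [3] by fractional programming [4]. At the network level, [5] studied competitive energy efficiency without rate targets, while [6] studied power minimization with rate targets. The game that combines the two was analyzed by Bacci, Belmega, Mertikopoulos and Sanguinetti [1], the closest work to this one. Subsequent related work includes the quasi-variational analysis of power-constrained users in [7] and the study of more general interference models in [8].

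The analysis of [1] characterizes the equilibria [1, Prop. 1] and then gives a sufficient condition for existence, uniqueness and convergence [1, Props. 2 and 3]. It takes the optimality theory from [3], differentiates a Lambert-function formula for the water level, and delegates the fixed-point step to [5, Thm. 4]. It does not treat the points where the best response is not differentiable.

### A. Summary of contributions

Our aim is to replace this chain of results with a direct argument. We describe the water level as *the least level at which one increasing function and its integral both reach given thresholds*. Optimality then follows from a tangent-line inequality. The sensitivity of the best response follows from the fact that a nonnegative function has zero derivative wherever it vanishes and is differentiable. This single observation handles changes of the active subcarriers and changes of the binding threshold. The only outside tools are the fundamental theorem of calculus for Lipschitz functions and Banach's fixed-point theorem.

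The outcome is as follows.

1. The characterization [1, Prop. 1] is proved at full strength.
2. The claims [1, Props. 2 and 3] are proved at full strength for $K\le2$.
3. For $K\ge3$ we do not prove those claims as printed, because they are false. We prove their conclusions under a corrected condition on the same coefficients, and show that this condition is optimal.

Several ingredients are due to others. The water-filling solution comes from [1], [3], and the Jacobian expression from [1]; only their derivations here are different. Weighted block-maximum norms are a standard tool [9], applied to water-filling in [10]. Our scaling argument follows the monotonicity and scalability idea of Yates [11]. Our first counterexample rests on the classical single-carrier feasibility obstruction (see, e.g., [6]). We know of no earlier correction of [1, Props. 2 and 3].

### B. Paper outline and notation

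Section II presents the model, and Section III states the equilibrium results. Section IV treats convergence, Section V gives the counterexamples, and Section VI concludes. The longer proofs are in the appendices.

We write $(x)^+=\max\{x,0\}$ and use $\|\cdot\|$ for the Euclidean norm. The principal Lambert function $W$ is the inverse of $x\mapsto xe^x$ on $[-1,\infty)$. The ratio $W(\alpha b)/\alpha$ is read as $b$ when $\alpha=0$.

## II. SYSTEM MODEL AND PROBLEM FORMULATION

### A. System model

There are $K$ users and $N$ subcarriers. User $k$ chooses a vector of finite powers $\mathbf p_k\in\mathbb R_+^N$. On subcarrier $n$, its interference and its effective gain are

$$
I_{k,n}=\sum_{j\ne k}\omega_{kj,n}\,p_{j,n},\qquad \mu_{k,n}=\frac{\omega_{kk,n}}{\sigma^2+I_{k,n}}. \tag{1}
$$

Here $\sigma^2>0$ is the noise power, and $\omega_{kj,n}\ge0$ is the power gain from user $j$ after the normalized linear receiver of user $k$, with $\omega_{kk,n}>0$. This is the model of [1, Eqs. (4), (24)]. Every such array of gains occurs in that model: give each user its own single-antenna access point, and take channel coefficients $\sqrt{\omega_{kj,n}}$.

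### B. Problem formulation

Given a circuit power $p_{c,k}>0$, the rate and the energy efficiency of user $k$ are

$$
r_k=\frac1N\sum_n\log_2(1+\mu_{k,n}p_{k,n}),\qquad u_k=\frac{r_k}{p_{c,k}+\sum_np_{k,n}}. \tag{2}
$$

With a target $\theta_k\ge0$ and the other users' powers $\mathbf p_{-k}$ held fixed, user $k$ solves

$$
\underset{\mathbf p_k\in\mathbb R_+^N}{\text{maximize}}\quad u_k\qquad\text{subject to}\quad r_k\ge\theta_k. \tag{3}
$$

## III. GAME-THEORETIC RESOURCE ALLOCATION

### A. Equilibrium characterization

**Definition 1.** A profile $\mathbf p^\star$ is a *Debreu equilibrium* if, for every $k$, the vector $\mathbf p_k^\star$ solves (3) against $\mathbf p_{-k}^\star$.

**Proposition 1.** *Problem (3) has exactly one solution $\mathcal B_k(\mathbf p)$, which depends only on $\mathbf p_{-k}$ and has components*

$$
\mathcal B_{k,n}(\mathbf p)=\Big(\frac1{\lambda_k^\star}-\frac1{\mu_{k,n}}\Big)^+,\qquad\lambda_k^\star=\min\{\lambda_k,\overline\lambda_k\}. \tag{4}
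$$

*Here $\lambda_k$ and $\overline\lambda_k$ are the unique positive solutions of*

$$
\lambda_k=\frac{W(\alpha_ke^{\beta_k-1})}{\alpha_k},\qquad
\overline\lambda_k=\Big(2^{-N\theta_k}\prod_{n\in\overline{\mathcal S}_k}\mu_{k,n}\Big)^{1/|\overline{\mathcal S}_k|} \tag{5}
$$

*for which $\mathcal S_k=\{n:\mu_{k,n}\ge\lambda_k\}$ and $\overline{\mathcal S}_k=\{n:\mu_{k,n}\ge\overline\lambda_k\}$ are nonempty, where*

$$
\alpha_k=\frac{p_{c,k}-\sum_{n\in\mathcal S_k}\mu_{k,n}^{-1}}{|\mathcal S_k|},\qquad
\beta_k=\frac{\sum_{n\in\mathcal S_k}\ln\mu_{k,n}}{|\mathcal S_k|}. \tag{6}
$$

*Water-filling with $\lambda_k$ solves (3) without the rate constraint, and water-filling with $\overline\lambda_k$ gives $r_k=\theta_k$. The DE are exactly the fixed points of $\mathcal B=(\mathcal B_1,\dots,\mathcal B_K)$.*

*Proof:* See Appendix A. ∎

### B. Equilibrium existence and uniqueness

We first recall the coefficients used in [1]. Put $\mathcal S_k^\star=\{n:\mu_{k,n}\ge\lambda_k^\star\}$, $\varsigma_k=|\mathcal S_k^\star|$ and $\nu_k=\beta_k-1-\ln\lambda_k$. For $n\in\mathcal S_k^\star$, let

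$$
\xi_{k,n}=\begin{cases}\mu_{k,n}/\overline\lambda_k&\text{if }\overline\lambda_k\le\lambda_k,\\[4pt]
\dfrac{\mu_{k,n}-\lambda_k}{\lambda_k(1+\nu_k)}&\text{if }\overline\lambda_k>\lambda_k.\end{cases} \tag{7}
$$

Then define

$$
L_k^2=\sup_{\boldsymbol\mu_k}\ \frac1{\varsigma_k}\sum_{n\in\mathcal S_k^\star}\frac{\xi_{k,n}^2+\varsigma_k-2\xi_{k,n}}{\omega_{kk,n}^2},\qquad
C_k=L_k^2\sum_{j\ne k}\sum_n\omega_{kj,n}^2, \tag{8}
$$

where $\boldsymbol\mu_k$ ranges over $\prod_n(0,\omega_{kk,n}/\sigma^2]$. The supremum is finite (see the end of Appendix B). In this notation, the hypothesis [1, Eq. (23)] reads

$$
C_k<1\quad\text{for all }k. \tag{9}
$$

**Lemma 1.** *For all profiles $\mathbf p,\mathbf p'$, with interference vectors $\mathbf I_k,\mathbf I_k'$,*

$$
\|\mathcal B_k(\mathbf p)-\mathcal B_k(\mathbf p')\|^2\le L_k^2\|\mathbf I_k-\mathbf I_k'\|^2\le C_k\sum_{j\ne k}\|\mathbf p_j-\mathbf p_j'\|^2. \tag{10}
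$$

*Proof:* See Appendix B. ∎

**Proposition 2.** *The game has exactly one DE whenever*

$$
\sum_{k=1}^K\frac{C_k}{1+C_k}<1. \tag{11}
$$

*Proof:* By (11), we can choose weights $v_k>0$ with $\sum_kv_k^2=1$ and $v_k^2>C_k/(1+C_k)$. The latter inequalities say that $\kappa^2=\max_kC_k(1-v_k^2)/v_k^2$ is less than one. In the norm $\|\mathbf p\|_v=\max_k\|\mathbf p_k\|/v_k$, the right-hand side of (10) is at most $C_k(1-v_k^2)\|\mathbf p-\mathbf p'\|_v^2$. Hence

$$
\|\mathcal B(\mathbf p)-\mathcal B(\mathbf p')\|_v\le\kappa\,\|\mathbf p-\mathbf p'\|_v. \tag{12}
$$

Thus $\mathcal B$ is a contraction of the complete space $\mathbb R_+^{KN}$, and it has exactly one fixed point. ∎

*Remark 1.* For $K=1$, condition (11) always holds. For $K=2$, it is equivalent to $C_1C_2<1$, so it follows from (9). For general $K$, it holds if $(K-1)C_k<1$ for every $k$. The original statement therefore becomes correct once a factor $K-1$ is inserted.

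*Remark 2.* The gap in [1] is the passage from individual users to the network. Condition (9) makes each $\mathcal B_k$ Lipschitz with constant below one, but a change in one user's power enters $K-1$ of the bounds (10). The joint map need not be a contraction.

*Remark 3.* Condition (9) does suffice for some larger networks. Put $\overline\omega_{kj}=\max_n\omega_{kj,n}$, so that $\|\mathbf I_k-\mathbf I_k'\|\le\sum_{j\ne k}\overline\omega_{kj}\|\mathbf p_j-\mathbf p_j'\|$. By Lemma 1, (12) holds with unit weights and $\kappa=\max_kL_k\sum_{j\ne k}\overline\omega_{kj}$. By the Cauchy–Schwarz inequality, (9) makes this number less than one if each user has at most one interferer. It also does so if the cross gains are independent of $n$ and each user has at most $N$ interferers.

## IV. DISTRIBUTED IMPLEMENTATION

To evaluate (4), user $k$ needs only its own parameters and its gains $\mu_{k,n}$. Consider any schedule in which, at each step, some users replace their powers by their best responses to the current profile, and every user updates infinitely often. This includes [1, Algorithm 1], where the ratio of power to signal-to-interference-plus-noise ratio stands for $1/\mu_{k,n}$.

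**Proposition 3.** *Under (11), the iterates converge to the unique DE $\mathbf p^\star$ from every starting point. The error $\|\mathbf p-\mathbf p^\star\|_v$ shrinks by a factor $\kappa$ or better over every period in which all users update.*

*Proof:* Let $E$ be the error at the start of such a period. By (12), as long as the error is at most $E$, any user $k$ who updates obtains $\|\mathbf p_k-\mathbf p_k^\star\|/v_k\le\kappa E$. So the error never exceeds $E$, and it is at most $\kappa E$ once everyone has updated. ∎

## V. COUNTEREXAMPLES AND SHARPNESS

Throughout this section we take

$$
\sigma^2=\omega_{kk,n}=1,\qquad\theta_k=1/N,\qquad p_{c,k}=1/20,\qquad N\in\{1,2\}. \tag{13}
$$

Appendix C shows that the rate constraint then always binds, with $L_k^2=1$ for $N=1$ and $L_k^2=3/2$ for $N=2$.

The smallest counterexample has $K=3$, $N=1$ and all cross gains equal to $1/2$. Then $C_k=1/2$, so (9) holds. However, the rate constraints are

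$$
p_1\ge1+\frac{p_2+p_3}2,\qquad p_2\ge1+\frac{p_1+p_3}2,\qquad p_3\ge1+\frac{p_1+p_2}2,
$$

and adding them gives $0\ge3$. There is no feasible profile, and hence no DE.[^1] The same obstruction occurs for all positive coefficients that violate (11).

[^1]: The formal infinite-power equilibria of [1, Sec. III-B] are not at issue. That section specifies that the subsequent existence result concerns finite powers.

**Proposition 4.** *Let $K\ge2$, and let $C_1,\dots,C_K$ be positive numbers violating (11). Some single-carrier game has exactly these coefficients and no DE. In particular, for every $K\ge3$, taking $C_k=1/(K-1)$ gives a game that satisfies (9) and has no DE.*

*Proof:* Put $v_k=\sqrt{C_k/(1+C_k)}$, so that $\|\mathbf v\|\ge1$. Use (13) with $N=1$ and $\omega_{kj}=\sqrt{C_k}\,v_j/\|\mathbf v_{-k}\|$ for $j\ne k$. Since $L_k=1$, the coefficients (8) are the prescribed ones. Moreover,

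$$
\sum_{j\ne k}\omega_{kj}v_j=\sqrt{C_k}\,\|\mathbf v_{-k}\|\ge\sqrt{C_k(1-v_k^2)}=v_k.
$$

In a feasible profile, a user $k$ minimizing $p_k/v_k$ would have $p_k\ge1+\sum_{j\ne k}\omega_{kj}p_j\ge1+p_k$, which is impossible. ∎

One might hope that (9) suffices when the rate targets are feasible. It does not.

**Proposition 5.** *There is a game satisfying (9) that has at least two DE, and in which simultaneous best responses started from zero diverge.*

*Proof:* Use (13) with $N=2$ and two groups of $20$ users. Let the cross gains be $1/8$ between the groups and $0$ within each group. Then $C_k=\frac32\cdot\frac{40}{64}=\frac{15}{16}$.

Let the first group play $(1,0)$ and the second play $(0,1)$. A user in the first group sees inverse gains $(1,7/2)$. Its water level is $2$, so its best response is $(1,0)$. By symmetry this profile is a DE, and exchanging the subcarriers gives another.

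If instead everyone plays $(x,x)$, each user responds on both subcarriers with

$$
(\sqrt2-1)(1+5x/2)\ge x+\sqrt2-1.
$$

The iterates from $x=0$ are therefore unbounded. ∎

## VI. CONCLUSIONS AND PERSPECTIVES

Describing the water level by two monotone thresholds gives short proofs of both the water-filling characterization and the Lipschitz bound for best responses. These yield existence, uniqueness and convergence under (11). The original condition (9) is valid for two users and in the cases of Remark 3, but it does not in general guarantee any of the three conclusions.

By Proposition 4, any improvement of (11) for positive coefficients must use more information than the numbers $C_k$. Finding such criteria for strongly frequency-selective channels, and incorporating peak-power limits, are natural next steps.

## APPENDIX A
## PROOF OF PROPOSITION 1

Fix $k$ and $\mathbf p_{-k}$, and drop the index $k$. Put $c_n=1/\mu_n$, $\tau=N\theta\ln2$, and

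$$
R(\mathbf x)=\sum_n\ln(1+x_n/c_n),\qquad T(\mathbf x)=p_c+\sum_nx_n.
$$

Problem (3) is to maximize $R/T$ subject to $R\ge\tau$. For $w>0$, define

$$
F(w)=\sum_n\Big(\ln\frac w{c_n}\Big)^+,\qquad G(w)=\int_0^wF(y)\,dy=wF(w)-\sum_n(w-c_n)^+. \tag{14}
$$

Both functions vanish up to $\min_nc_n$, and then increase continuously and strictly to infinity. Let

$$
w^\star=\min\{w:\ F(w)\ge\tau,\ G(w)\ge p_c\}. \tag{15}
$$

At least one of the two inequalities is an equality at $w^\star$.

*Optimality.* Put $q_n=(w^\star-c_n)^+$ and $\delta=G(w^\star)-p_c\ge0$. Then $R(\mathbf q)=F(w^\star)$ is positive and at least $\tau$. By (14), $T(\mathbf q)=w^\star R(\mathbf q)-\delta$.

For every $\mathbf x\in\mathbb R_+^N$ other than $\mathbf q$, the inequality $\ln y\le y-1$, strict for $y\neq1$, gives

$$
R(\mathbf x)-R(\mathbf q)<\sum_n\frac{x_n-q_n}{c_n+q_n}\le\frac{T(\mathbf x)-T(\mathbf q)}{w^\star}.
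$$

The second step holds termwise: either $c_n+q_n=w^\star$, or else $c_n>w^\star$ and $x_n-q_n=x_n\ge0$. Thus $T(\mathbf x)>w^\star R(\mathbf x)-\delta$. If $\mathbf x$ is also feasible and nonzero, then

$$
\frac{T(\mathbf x)}{R(\mathbf x)}>w^\star-\frac\delta{R(\mathbf x)}\ge w^\star-\frac\delta{R(\mathbf q)}=\frac{T(\mathbf q)}{R(\mathbf q)},
$$

because either $\delta=0$ or $R(\mathbf q)=\tau\le R(\mathbf x)$. The zero vector has zero utility, so $\mathbf q$ is the unique solution of (3).

*Closed forms.* Take any $w=1/\lambda\ge\min_nc_n$. Form $\mathcal S=\{n:\mu_n\ge\lambda\}$, the quantities $\alpha,\beta$ of (6), and $\nu=\beta-1-\ln\lambda$. Substitution in (14) gives

$$
F(w)=|\mathcal S|(1+\nu),\qquad G(w)-p_c=w|\mathcal S|(\nu-\alpha\lambda). \tag{16}
$$

So $F(w)=\tau$ is the second equation in (5). Likewise, $G(w)=p_c$ is equivalent to $\nu e^\nu=\alpha e^{\beta-1}$. Since $\nu\ge-1$, this means $\nu=W(\alpha e^{\beta-1})$, and $\lambda=e^{\beta-1-\nu}$ turns it into the first equation in (5).

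By monotonicity, each equation has exactly one solution, and (15) gives $1/w^\star=\min\{\lambda_k,\overline\lambda_k\}$. Taking $\tau=0$ identifies $\lambda_k$ with the unconstrained problem. The fixed-point statement is Definition 1. ∎

## APPENDIX B
## PROOF OF LEMMA 1

We keep the notation of Appendix A and display the dependence on $\mathbf c$ where needed.

*The level is Lipschitz.* Suppose that $\mathbf c'\le s\mathbf c$ componentwise, with $s\ge1$. Then $F(sw;\mathbf c')\ge F(w;\mathbf c)$, and integration gives $G(sw;\mathbf c')\ge sG(w;\mathbf c)$. By (15), $w^\star(\mathbf c')\le sw^\star(\mathbf c)$. Consequently,

$$
|\ln w^\star(\mathbf c)-\ln w^\star(\mathbf c')|\le\max_n|\ln c_n-\ln c_n'|.
$$

Now move along the segment $\mathbf I(t)=(1-t)\mathbf I_k+t\mathbf I_k'$, $0\le t\le1$, with $c_n(t)=(\sigma^2+I_n(t))/\omega_{kk,n}$. The level $w(t)=w^\star(\mathbf c(t))$ and the powers $q_n(t)=(w(t)-c_n(t))^+$ are Lipschitz in $t$. They are therefore differentiable almost everywhere and are the integrals of their derivatives.

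*The derivative.* Fix $t\in(0,1)$ at which they are all differentiable. Put $\mathcal S=\{n:c_n\le w\}$ and $\varsigma=|\mathcal S|$. For $n\notin\mathcal S$, the power $q_n$ vanishes near $t$. For $n\in\mathcal S$, the nonnegative function $q_n-(w-c_n)$ vanishes at $t$, so $\dot q_n=\dot w-\dot c_n$.

Along the segment we have $F=\sum_n\ln(1+q_n/c_n)$ and $G=wF-\sum_nq_n$. Hence

$$
\dot F=\sum_{n\in\mathcal S}\Big(\frac{\dot w}w-\frac{\dot c_n}{c_n}\Big),\qquad
\dot G=F\dot w-\sum_{n\in\mathcal S}\Big(\frac w{c_n}-1\Big)\dot c_n.
$$

Both $F-\tau$ and $G-p_c$ are nonnegative on the whole segment. If $\overline\lambda_k\le\lambda_k$, the first vanishes at $t$, so $\dot F=0$. Otherwise the second vanishes, so $\dot G=0$, and $F=\varsigma(1+\nu_k)>0$ by (16). In either case, solving for $\dot w$ and comparing with (7) gives $\dot w=\varsigma^{-1}\sum_{\ell\in\mathcal S}\xi_\ell\dot c_\ell$. Therefore

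$$
\dot q_n=\sum_{\ell\in\mathcal S}\frac{\xi_\ell/\varsigma-\mathbb 1_{\{n=\ell\}}}{\omega_{kk,\ell}}\,\dot I_\ell,\qquad n\in\mathcal S. \tag{17}
$$

*The bound.* The squares of the entries in column $\ell$ of the matrix in (17) sum to

$$
\frac{\xi_\ell^2+\varsigma-2\xi_\ell}{\varsigma\,\omega_{kk,\ell}^2}.
$$

By (8) and the Cauchy–Schwarz inequality, $\|\dot{\mathbf q}\|\le L_k\|\mathbf I_k'-\mathbf I_k\|$. Integrating over $t$ proves the first inequality in (10). The second is the Cauchy–Schwarz inequality applied to (1). ∎

Finally, we check that $L_k$ is finite. Put $y=w^\star/c_n\ge1$ for an active subcarrier. In the first case of (7), $\xi_n=y\le e^\tau$. In the second case, $F\ge\ln y\ge(y-1)/y$ gives $0\le\xi_n=\varsigma(y-1)/F\le Ny$. Here $y$ is bounded, because $G=p_c$ forces $y\ln y-y+1\le p_c/c_n\le p_c\,\omega_{kk,n}/\sigma^2$.

## APPENDIX C
## THE COEFFICIENTS OF SECTION V

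Under (13), every admissible $\boldsymbol\mu_k$ has $c_n\ge1$, and $\tau=\ln2$. At the level $\overline w=1/\overline\lambda_k$, the ratios $\overline w/c_n$ on the active subcarriers are at least $1$ and have product $2$. As $N\le2$, one of them is at least $\sqrt2$. Hence

$$
G(\overline w)\ge\int_1^{\sqrt2}\ln y\,dy>0.07>p_{c,k}.
$$

Thus $\overline\lambda_k<\lambda_k$ always holds, and the $\xi_{k,n}$ are exactly these ratios.

With one active subcarrier, the expression under the supremum in (8) equals $(2-1)^2=1$. This gives $L_k^2=1$ for $N=1$.

With two active subcarriers, it equals $1+\frac12\big[(\xi_1-1)^2+(\xi_2-1)^2\big]$. The numbers $\xi_1-1$ and $\xi_2-1$ are nonnegative, and their sum is at most $\xi_1\xi_2-1=1$. The expression is therefore at most $3/2$, with equality at $\mathbf c=(1,2)$. This gives $L_k^2=3/2$ for $N=2$. ∎

## REFERENCES

[1] G. Bacci, E. V. Belmega, P. Mertikopoulos, and L. Sanguinetti, "Energy-aware competitive power allocation for heterogeneous networks under QoS constraints," *IEEE Trans. Wireless Commun.*, 2015. Numbering follows arXiv:1408.7004.

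[2] G. Debreu, "A social equilibrium existence theorem," *Proc. Natl. Acad. Sci. USA*, vol. 38, no. 10, pp. 886–893, 1952.

[3] C. Isheden, Z. Chong, E. Jorswieck, and G. Fettweis, "Framework for link-level energy efficiency optimization with informed transmitter," *IEEE Trans. Wireless Commun.*, vol. 11, no. 8, pp. 2946–2957, 2012.

[4] W. Dinkelbach, "On nonlinear fractional programming," *Management Science*, vol. 13, no. 7, pp. 492–498, 1967.

[5] G. Miao, N. Himayat, G. Y. Li, and S. Talwar, "Distributed interference-aware energy-efficient power optimization," *IEEE Trans. Wireless Commun.*, vol. 10, no. 4, pp. 1323–1333, 2011.

[6] J.-S. Pang, G. Scutari, F. Facchinei, and C. Wang, "Distributed power allocation with rate constraints in Gaussian parallel interference channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, pp. 3471–3489, 2008.

[7] I. Stupia, L. Sanguinetti, G. Bacci, and L. Vandendorpe, "Power control in networks with heterogeneous users: A quasi-variational inequality approach," arXiv:1308.4840.

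[8] A. Zappone, L. Sanguinetti, G. Bacci, E. Jorswieck, and M. Debbah, "Energy-efficient power control: A look at 5G wireless technologies," arXiv:1503.04609.

[9] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice-Hall, 1989.

[10] G. Scutari, D. P. Palomar, and S. Barbarossa, "Optimal linear precoding strategies for wideband non-cooperative systems based on game theory, Part II: Algorithms," arXiv:0707.0871.

[11] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, no. 7, pp. 1341–1347, 1995.
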